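\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\mb{\overline{\mathcal M}}
\def\J{{\mathcal J}}
\def\K{{\mathcal K}}
\def\T{{\mathcal T}}
\def\irr{\delta_{\rm irr}}

\begin{document}
\title{Explicit genera in which \\ the F-conjecture fails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Main Results}
A divisor on the moduli space $\mb_{g,m}$ of stable pointed curves is called
\emph{F-nef} if it has non-negative degree on all one-dimensional boundary
strata. The F-conjecture, which goes back to Fulton in genus zero and to
Faber for $\mb_g$, predicts that F-nef divisors are nef \cite{gkm}. It would
describe the ample cone of $\mb_g$ by finitely many inequalities.

In characteristic different from two the conjecture holds for $g+m\le 8$
\cite{gkm,fm}, and Fedorchuk has proved it for $\mb_g$ with $g\le 80$ (see
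\cite[\S1.1]{al1}). Recently Alexeev disproved it for $\mb_{0,n}$. Let $n(p)$
be the least $n$ for which it fails over an algebraically closed field of
characteristic $p$. The explicit bound for $n(0)$ in \cite{al1} also bounds
every $n(p)$, but it exceeds $3^{2^{1280}}$. In positive characteristic
Alexeev showed, partly by computer, that
\begin{equation}\label{small}
n(2)\le 33,\quad n(3)\le 28,\quad n(5)\le 40,\quad n(7)\le 17,
\end{equation}
and that $n(p)\le 2p+2$ for $p\ge 11$ \cite[Cor.~1.3]{al2}. For
$p\ge 1.4\cdot10^8$ he obtained a bound of about $36281\log(420p)$
\cite[Rem.~1.4]{al2}.

These examples reach the classical spaces $\mb_g$ through a theorem of
Fedorchuk and Mellit \cite[Thm.~4.2]{fm}. The genus it produces is a multiple
of a product of $n-1$ distinct primes. Already for $n=17$ it is larger than
$3\cdot 10^{19}$.

The purpose of this note is to bound the genus from which on Faber's
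prediction is wrong. We first determine, up to an error of $n^2$, the least
genus to which all F-nef divisors on $\mb_{0,n}$ can be transferred. We then
lower the number of marked points needed in large characteristic. All
divisors have rational coefficients.

\begin{theorem}\label{thm1}
Let $n\ge5$. If
\begin{equation}\label{range}
(g+1)\,2^m\ \ge\ 2^n,
\end{equation}
then, in any characteristic, there is a morphism
$\gamma:\mb_{0,n}\to\mb_{g,m}$ such that every F-nef class on $\mb_{0,n}$ is
the pull-back of an F-nef class on $\mb_{g,m}$. No such morphism exists if
$(g+1)2^m<2^n-n^2$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $q\ge 10^{45}$ be a power of the prime $p$ with $q\equiv1 \pmod 8$. Then
$n(p)\le\lceil 3600\log q\rceil$. In particular, for every odd prime $p$,
\begin{equation}\label{logp}
n(p)\ \le\ 7200\log p+374000 .
\end{equation}
\end{theorem}

The estimate (\ref{logp}) is better than $2p+2$ for $p>240000$. It is better
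than the logarithmic bound of \cite{al2} wherever that bound applies,
asymptotically by a factor of five. Its proof does not use a computer.

Combining Theorem~\ref{thm1} with (\ref{small}), we find that in
characteristic $7$ the F-conjecture for $\mb_g$ is false for every
$$
g\ \ge\ 131071 .
$$
We do not determine the first genus in which it fails. In characteristic $7$
this genus is now known to lie between $81$ and $131071$.

\section{Proof of the bounds}
Let $P$ be a set of $m$ markings, and let
$$
\Lambda=\Lambda(g,P)=\{(i,I):0\le i\le g,\ I\subset P\}.
$$
This set has $(g+1)2^m$ elements. We call $i$ the genus of $(i,I)$. We put
$0=(0,\emptyset)$ and $\tau=(g,P)$, and $(i,I)+(j,J)=(i+j,I\cup J)$ whenever
$i+j\le g$ and $I\cap J=\emptyset$. A function $b:\Lambda\to\mathbb Q$ is
\emph{symmetric} if $b(0)=0$ and $b(x)=b(y)$ for $x+y=\tau$. For
$x_1+x_2+x_3+x_4=\tau$ set
$$
\partial b(x_1,\dots,x_4)=\sum_{k=1}^4b(x_k)-\sum_{k=2}^4b(x_1+x_k).
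$$
This number does not depend on the order of the $x_k$, and it vanishes if one
of them is $0$. A symmetric function with $\partial b\ge0$ is called
\emph{admissible}. To a symmetric function we attach the class
$$
D_b=\sum_{v\in P}b(0,\{v\})\,\psi_v-\sum b(i,I)\,\delta_{i,I},
$$
in which each separating boundary class occurs once.

We use the following consequences of the intersection numbers in
\cite[Thm.~2.1]{gkm}. They hold in every characteristic, since the strata and
the classes involved are defined over $\mathbb Z$.
\begin{itemize}
\item[(i)] For $g=0$ every divisor class has the form $D_b$. Its degrees on
the one-dimensional strata are the numbers $\partial b$, and they determine
the class (cf.\ \cite{ke}). Thus $D_b$ is F-nef if and only if $b$ is
admissible.
\item[(ii)] Let $b$ be admissible, non-negative and subadditive, the last
meaning $b(x+y)\le b(x)+b(y)$. Then $c\,(12\lambda-\irr)+D_b$ is F-nef for
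every $c\ge\max b$.
\end{itemize}

Two special functions will be needed. Put $\|(i,I)\|=(m+1)i+|I|$ and
$W=\|\tau\|$, and define
$$
Q(x)=\|x\|\,(W-\|x\|),\qquad T(x)=-\min(\|x\|,\,W-\|x\|).
$$
Then $\partial Q=0$ and $Q(x)+Q(y)-Q(x+y)=2\|x\|\,\|y\|$. Adding a large
multiple of $Q$ therefore makes any symmetric function non-negative and
subadditive without changing $\partial b$. For
$\|x_1\|\ge\dots\ge\|x_4\|$ a direct computation gives
\begin{equation}\label{git}
\partial T=
\begin{cases}
0&\text{if }2\|x_1\|\ge W,\\
\min(2\|x_4\|,\,W-2\|x_1\|)&\text{if }2\|x_1\|<W .
\end{cases}
\end{equation}
In genus zero, functions of this shape give the GIT divisors of \cite{as}.

The device of adding a large multiple of an F-nef class that is trivial on a
given stratum comes from \cite{fm}. We use it to trade one marked point for a
doubling of the genus.

\begin{lemma}\label{lem1}
Let $g\ge1$, $g'=\lfloor(g-1)/2\rfloor$ and
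$\Lambda'=\Lambda(g',P\cup\{*\})$. Define $e:\Lambda'\to\Lambda$ by
$$
e(i,I)=(i,I),\qquad e(i,I\cup\{*\})=(i+g-g',I)\qquad(I\subset P).
$$
For every admissible $b'$ on $\Lambda'$ there is an admissible $b$ on
$\Lambda$ with $\partial(b\circ e)=\partial b'$.
\end{lemma}

\begin{proof}
We may assume that $b'$ is subadditive. Call $(i,I)\in\Lambda$
\emph{central} if $2i=g$. The map $e$ preserves sums and the top element, and
it is a bijection onto the set of non-central elements. Define symmetric
functions $\beta,\mu$ on $\Lambda$ as follows. On non-central elements let
$\beta=b'\circ e^{-1}$ and $\mu=0$. On central elements let $\beta=0$ and
$$
\mu(g/2,I)=1+\min(|I|,\,m-|I|).
$$
Choose $c_1\ge\max|\partial\beta|$, then
$c_2\ge\max|\partial(\beta+c_1\mu)|$, and put
$$
b=\beta+c_1\mu+c_2T .
$$
In a decomposition coming from $\Lambda'$, the summand $x$ corresponding to
$*$ has genus greater than $g/2$, so $2\|x\|>W$. Hence
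$\partial(T\circ e)=0$ by (\ref{git}), and
$\partial(b\circ e)=\partial b'$.

Now let $\tau=x_1+\dots+x_4$ with $x_k=(i_k,I_k)\neq0$ and $\|x_1\|$ maximal.
If $2\|x_1\|<W$, then $\partial T\ge1$, and $\partial b\ge0$ by the choice of
$c_2$. Otherwise $\partial T=0$ and $(m+1)(2i_1-g)\ge m-2|I_1|\ge -m$, which
forces $2i_1\ge g$. If $2i_1>g$, the decomposition comes from $\Lambda'$, and
again $\partial b\ge0$.

There remains the case $2i_1=g$, $2|I_1|\ge m$. Here $\mu(g/2,I)=1+m-|I|$ for
all $I\supset I_1$. At most two of $i_2,i_3,i_4$ vanish. If none does, then
$\partial\mu=\mu(x_1)\ge1$. If only $i_2$ does, then
$$
\partial\mu=\mu(x_1)-\mu(x_1+x_2)=|I_2|\ge1 .
$$
In both cases $\partial b\ge0$ by the choice of $c_1$. If $i_2=i_3=0$, then
$$
\partial\mu=\mu(x_1)+\mu(x_1+x_2+x_3)-\mu(x_1+x_2)-\mu(x_1+x_3)=0,
$$
and $\partial\beta=b'(x_2)+b'(x_3)-b'(x_2+x_3)\ge0$.
\end{proof}

{\it Proof of Theorem~\ref{thm1}.}
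Let $r=\max(n-m,0)$. Put $g_0=g$, $g_{j+1}=\lfloor(g_j-1)/2\rfloor$ and
$P_j=P\cup\{*_1,\dots,*_j\}$. Since $g_j+1=\lfloor(g+1)/2^j\rfloor$,
condition (\ref{range}) gives $g_j\ge1$ for $j<r$. Choose a subset
$N\subset P_r$ with $n$ elements and a point $u\in N$. Define
$e_0:\Lambda(0,N)\to\Lambda(g_r,P_r)$ by
$$
e_0(0,I)=
\begin{cases}
(0,I)&\text{if }u\notin I,\\
(g_r,\,I\cup(P_r\setminus N))&\text{if }u\in I.
\end{cases}
$$
Let $\varepsilon:\Lambda(0,N)\to\Lambda(g,P)$ be the composition of $e_0$
with the $r$ maps of Lemma~\ref{lem1}.

For $v\in N$ write $\varepsilon(0,\{v\})=(a_v,I_v)$. These elements are
non-zero, and their sum is $\tau$. Let $\gamma$ attach at each point $v$ a
fixed smooth curve of genus $a_v$ carrying the markings $I_v$. If $a_v=0$ and
$|I_v|=1$, nothing is attached and $v$ remains a marked point. The
restriction formulas for boundary strata \cite{ac} give
$$
\gamma^*\lambda=\gamma^*\irr=0,\qquad \gamma^*D_b=D_{b\circ\varepsilon}.
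$$

Let $D_{b_0}$ be F-nef on $\mb_{0,N}$. The function
$(i,I)\mapsto b_0(0,I\cap N)$ is admissible on $\Lambda(g_r,P_r)$, and its
composition with $e_0$ is $b_0$. Applying Lemma~\ref{lem1} $r$ times, we get
an admissible $b$ on $\Lambda(g,P)$ with
$\partial(b\circ\varepsilon)=\partial b_0$. After adding a multiple of $Q$ we
may apply (ii). The resulting F-nef class pulls back to $D_{b_0}$ by (i).

Conversely, the F-nef cone contains the ample cone. So any morphism with the
stated property is surjective on ${\rm Pic}\otimes\mathbb Q$. For $\mb_{g,m}$
this group is generated by $\lambda$, $\irr$, the $\psi_v$ and the
$\delta_{i,I}$ \cite{ac,mo}, and hence has rank at most $(|\Lambda|+3)/2$.
For $\mb_{0,n}$ its rank is $2^{n-1}-1-\binom n2$ \cite{ke}. It follows that
$|\Lambda|\ge 2^n-n^2+n-5\ge 2^n-n^2$.
\qed

\medskip
We turn to genus zero. Let $V$ be a set of $n$ points. Suppose we are given
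finitely many indexed subsets of $V$, called \emph{blocks}. Each block has a
\emph{base point}, and different blocks with the same base point are
disjoint. For a family $\J$ of blocks let $U(\J)$ be their union.

For three families $\J_1,\J_2,\J_3$ let $\Omega$ be the set of points lying
in at least two of the sets $U(\J_k)$. A pair $(k,B)$ with $B\in\J_k$ is
\emph{bad} if one of the other two families contains either $B$ itself or a
block with a different base point. Let $t$ be the number of bad pairs.

\begin{theorem}\label{thm3}
Let $M\ge1$ be an integer, and let $w\ge1$ and $s$ be rational numbers with
$wM\le s\le n/2-1$. Assume that
\begin{itemize}
\item[(A)] $|V\setminus U(\J)|+w|\J|\le s$ whenever $M<|\J|\le3M$;
\item[(B)] $|\Omega|\ge wt$ for any three families of at most $M$ blocks each.
\end{itemize}
Then there is an F-nef class
$$
D=s\,\psi_*-\sum_{Y\subset V,\ 2\le|Y|<n}f(Y)\,\delta_{0,Y}
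$$
on $\mb_{0,V\cup\{*\}}$ with $f\ge0$ and $f(B)\ge w$ for every block $B$.
\end{theorem}

The function $h$ in the proof is a variant of the distance functions of
\cite[\S2.5]{al2}. The new feature is that unions of up to $M$ blocks serve
as centers.

\begin{proof}
Give each point of $V$ weight $1$ and the point $*$ weight $n-2s$. Write
$[I]$ for the total weight of $I\subset V\cup\{*\}$, and $I^c$ for its
complement. Put
\begin{gather*}
\rho(I,\J)=\tfrac12[I]+|U(\J)\setminus I|-w|\J|,\\
h(I)=\min_{|\J|\le M}\ \min\big(\rho(I,\J),\,\rho(I^c,\J)\big).
\end{gather*}
We have $\rho(I,\J)-\rho(I^c,\emptyset)\ge|U(\J)|-(n-s)-w|\J|$. So (A) shows
that
\begin{equation}\label{upto3M}
h(I)\le\rho(I,\J)\qquad\text{for all }\J\text{ with }|\J|\le3M .
\end{equation}
Condition (B) for the triple $\J,\J,\emptyset$ gives
\begin{equation}\label{large}
|U(\J)|\ge2w|\J|\qquad\text{for }|\J|\le M .
\end{equation}
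Together with $wM\le s\le n/2-1$, this yields $h(\emptyset)=0$,
$h(\{v\})=1/2$ for $v\in V$, and $h(V)=n/2-s$.

We claim that $-h$ is admissible. Let $A_1,\dots,A_4$ be a partition of
$V\cup\{*\}$. For each of the three ways of splitting the parts into two
pairs, choose a side and a family that attain the minimum defining $h$.
Regard the three chosen sides as edges on the vertices $1,\dots,4$. They meet
pairwise, so they form a star or a triangle.

In both cases we apply (B) to suitable families $\J_1,\J_2,\J_3$. Let $\K_k$
consist of those $B\in\J_k$ for which $(k,B)$ is not bad. Then
$\sum(|\J_k|-|\K_k|)=t$, and each $U(\K_k)$ is disjoint from $\Omega$.

\emph{The star.} The sides are $X_k=A_k\cup A_4$ with families $\J_k$, where
$k=1,2,3$. Then
$$
\sum_k\rho(X_k,\J_k)-\sum_k\rho(A_k,\K_k)-\rho(A_4,\emptyset)=E-wt,
$$
where
$$
E=[A_4]+\sum_k|U(\J_k)\setminus X_k|-\sum_k|U(\K_k)\setminus A_k| .
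$$
A point outside $\Omega$ lies in at most one $U(\J_k)$, so its contribution
to $E$ is non-negative. A point of $\Omega$ lies in no $U(\K_k)$. It belongs
either to $A_4$ or to just one of the $X_k$, so it contributes at least $1$.
Hence $E\ge|\Omega|\ge wt$.

\emph{The triangle.} The sides are $X_k=A_i\cup A_j$ with families $\T_k$,
where $\{i,j,k\}=\{1,2,3\}$. Put $X=A_4^c$, $\T=\T_1\cup\T_2\cup\T_3$ and
$\J_k=\T_i\cap\T_j$. Since $\sum|\T_k|\le|\T|+\sum|\J_k|$, we have
$$
\sum_k\rho(X_k,\T_k)-\sum_k\rho(A_k,\K_k)-\rho(X,\T)\ge E-wt,
$$
where now
$$
E=\sum_k|U(\T_k)\setminus X_k|-\sum_k|U(\K_k)\setminus A_k|
-|U(\T)\setminus X| .
$$
A point of $\Omega$ lies in all three $U(\T_k)$ and in no $U(\K_k)$. It
contributes $1$ if it is in $X$, and $2$ otherwise. A point of $U(\K_k)$ lies
in $U(\T_i)\cap U(\T_j)$ and in no other $U(\K_l)$. According as it belongs
to $A_k$, to $A_i\cup A_j$ or to $A_4$, it is counted negatively $0$, $1$ or
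$2$ times, and positively at least as often. Any other point is counted
negatively at most once, namely when it is in $A_4\cap U(\T)$, and then it is
also counted positively. Again $E\ge|\Omega|\ge wt$.

In view of (\ref{upto3M}) this proves the claim.

For $Y\subset V$ put $f(Y)=|Y|/2-h(Y)$, and extend $f$ symmetrically. The
symmetric extension of $Y\mapsto|Y|$ is annihilated by $\partial$, so $f$ is
admissible. We have $f(\{v\})=0$ for $v\in V$ and $f(V)=s$, so $D_f$ has the
stated form. Finally, $h(Y)\le\rho(Y,\emptyset)$ gives $f\ge0$, and
$h(B)\le\rho(B,\{B\})$ gives $f(B)\ge w$.
\end{proof}

{\it Proof of Theorem~\ref{thm2}.}
We use the power curves of \cite{al2} with the quadratic character replaced
by one of order eight. As in \cite[Rem.~1.4]{al2}, only logarithmically many
sections are kept.

Let $d=(q-1)/8$, $n=\lceil3600\log q\rceil$ and
$$
M=19,\qquad w=n/432,\qquad s=64w .
$$
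Let $\mu_8\subset\mathbb F_q$ be the group of eighth roots of unity. For
$v\in V$ choose $(c_v,\zeta_v)\in\mathbb F_q\times\mu_8$ uniformly and
independently, and put
$$
x_v(z)=\zeta_v(z-c_v)^d .
$$
For $z\in\mathbb F_q$ and $\eta\in\mu_8$ let $B_{z,\eta}=\{v:x_v(z)=\eta\}$.
These are $8q$ blocks, and $z$ is the base point of $B_{z,\eta}$. We show
that (A) and (B) hold with positive probability.

We first work in a model in which the values $x_v(z)$, $z\in\mathbb F_q$, are
independent and uniform in $\mu_8$. There a given point $v$ misses $j$ given
blocks with probability at most $(7/8)^j$.

It is enough to check (B) for triples in which all pairs are bad. Indeed,
deleting the other pairs does not change $t$ and does not enlarge $\Omega$.
For such a triple we claim that, in the model,
\begin{equation}\label{omega}
\Pr(v\in\Omega)\ge t/272 .
\end{equation}
Let $R$ be the number of different blocks of the three families that contain
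$v$. Then $\Pr(v\in\Omega)$ is the sum, over the different blocks $B$ of the
families, of
$$
\sigma_B=\tfrac18\,\mathbb E\big(1_{v\in\Omega}/R\ \big|\ v\in B\big).
$$
If $B$ belongs to two or three families, Jensen's inequality gives
$\sigma_B\ge\frac18(1+\frac{57}8)^{-1}>3/272$.

Suppose that $B$ belongs to one family only, and condition on $v\in B$. The
other two families contain $j$ blocks with a base point different from that
of $B$, where $1\le j\le38$. The event $v\in\Omega$ says that $v$ lies in one
of these, and it has probability $\pi\ge1-(7/8)^j$. Membership in any of the
at most $18$ remaining blocks of the family of $B$ does not raise this
probability. Hence
$\mathbb E(R\,1_{v\in\Omega})\le\pi+\frac j8+\frac{18}8\pi$, and by
Cauchy--Schwarz
$$
\sigma_B\ge\frac{\pi^2}{26\pi+j}.
$$
The right side increases with $\pi$. It equals $1/272$ for $j=1$. It is
larger for $2\le j\le8$, where $\pi\ge15/64$, and for $8\le j\le38$, where
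$\pi\ge0.65$. This proves (\ref{omega}).

Next we compare the model with the actual distribution. Let $\chi$ be a
faithful complex character of $\mu_8$. For $c_v\ne z$,
$$
1_{v\notin B_{z,\eta}}=\frac78-\frac18\sum_{l=1}^7\chi\big(x_v(z)/\eta\big)^l .
$$
Multiply at most $57$ such expressions. The result is a combination of
monomials $\prod_z\chi(x_v(z))^{l_z}$, $0\le l_z\le7$, whose coefficients
have total absolute value at most $(7/4)^{57}$. Its constant term is the
probability in the model.

Weil's theorem \cite[Thm.~5.41]{ln} states the following. If a polynomial has
$k$ distinct roots and is not a constant times an eighth power, then the sum
of a multiplicative character of order eight over its values on $\mathbb F_q$
has absolute value at most $(k-1)\sqrt q$. We apply this to
$\prod_z(z-c)^{l_z}$ as a polynomial in $c$. Allowing for the at most $57$
excluded values of $c_v$, we see that the probability of missing at most $57$
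given blocks differs from its model value by at most
$$
58\,(7/4)^{57}q^{-1/2}<2\cdot10^{-7}.
$$
Write $m_S$ for the indicator of missing all $\J_k$ with $k\in S$. Then
$1_{v\in\Omega}=1-m_{12}-m_{13}-m_{23}+2m_{123}$. So the error in
$\Pr(v\in\Omega)$ is less than $10^{-6}$.

We now use that a binomial variable $Z$ with parameters $n,\pi$ satisfies
$\mathbb E\,e^{aZ}\le\exp\big(n\pi(e^a-1)\big)$ for all real $a$. Take
$e^a=5/8$. By Markov's inequality, a given triple consisting of $t$ bad pairs
violates (B) with probability at most
$$
\exp\Big(-nt\Big(\frac38\Big(\frac1{272}-10^{-6}\Big)
-\frac{\log(8/5)}{432}\Big)\Big)\le e^{-nt/3450}.
$$
Likewise, a given family of $j$ blocks violates (A) with probability at most
$e^{-nj/3450}$, provided that for some $a>0$
$$
\varphi_a(j)=a\,\frac{64-j}{432}-(e^a-1)\big((7/8)^j+10^{-6}\big)
-\frac j{3450}\ \ge\ 0 .
$$
The function $\varphi_a$ is concave in $j$, and
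\begin{gather*}
\varphi_{0.4}(20)>0.0008,\qquad\varphi_{0.4}(40)>0.008,\\
\varphi_2(40)>0.06,\qquad\varphi_2(57)>0.01 .
\end{gather*}
This covers the whole range $20\le j\le57$.

There are at most $(24q)^t$ triples with $t$ pairs, and at most $(8q)^j$
families of $j$ blocks. Moreover $q\,e^{-n/3450}\le q^{-1/23}<1/90$. So the
probability that (A) fails, or (B) fails, or two of the $x_v$ coincide, is at
most
$$
\sum_{t\ge1}(24/90)^t+\sum_{j\ge20}(8/90)^j+n^2/q<1 .
$$
Fix a choice for which none of this happens, and let $D$ be the class given
by Theorem~\ref{thm3}.

The map $z\mapsto(\mathbb P^1;(x_v(z))_{v\in V},\infty)$ extends to a curve
$C:\mathbb P^1\to\mb_{0,V\cup\{*\}}$. It meets the interior, so all
$\delta_{0,Y}\cdot C$ are non-negative. The line bundle $\psi_*$ is generated
by the differences of the affine coordinates (\cite{ka},
\cite[Lemma~3.3]{al1}). On $C$ these are polynomials of degree at most $d$,
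hence $\psi_*\cdot C\le d$.

By (\ref{large}) every block has at least two points. Since blocks with the
same base point are disjoint, no block equals $V$. At $z$ the points of
$Y=B_{z,\eta}$ collide with each other and with no further point, so $C(z)$
lies on $\delta_{0,Y}$. Different blocks with the same underlying set have
different base points. Therefore
$$
D\cdot C\le sd-8qw=8w(q-1)-8qw<0,
$$
and $D$ is F-nef but not nef.

For (\ref{logp}) take for $q$ the least power of $p^2$ that is at least
$10^{45}$. Then $q\equiv1\pmod 8$ and $\log q<2\log p+45\log10$.
\qed

\medskip
{\it Remark:}\/ An admissible function on $\Lambda(g,\emptyset)$ also defines
an $S_g$-invariant F-nef class on $\mb_{0,g}$. So the proof of
Theorem~\ref{thm1} shows as well that the symmetric F-conjecture fails on
$\mb_{0,g}$ for all $g\ge2^{n(p)}-1$.

\medskip
The pull-back of a nef class is nef. By Theorem~\ref{thm1} the F-conjecture
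therefore fails for $\mb_{g,m}$ as soon as $(g+1)2^m\ge2^{n(p)}$. We insert
the bounds of \cite[Cor.~1.3]{al2}, and for $p\ge10^{23}$ we use
Theorem~\ref{thm2} with $q=p^2$.

\begin{corollary}
In characteristic $p$ there is an F-nef divisor on $\mb_{g,m}$ that is not
nef whenever $(g+1)2^m\ge G_p$, where
$$
G_2=2^{33},\quad G_3=2^{28},\quad G_5=2^{40},\quad G_7=2^{17},
$$
and $G_p=4^{p+1}$ for $p\ge11$. For $p\ge10^{23}$ one may take
$G_p=p^{5000}$. In particular, the F-conjecture for $\mb_g$ fails for all
$g\ge G_p-1$.
\end{corollary}

\end{document}
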